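# Partially revealing equilibria of a market model under arbitrary asymmetric information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study price formation in continuous time among agents who hold different private information and learn from the price. Cecchin, Fischer, Fontana and Lanaro left open whether such a market can be cleared exactly. In their model it sometimes cannot. We prove that it always can once price-elastic noise traders are present. Weak equilibria exist for every horizon and every information structure, with finitely or infinitely many agents, non-Gaussian payoffs and general risk-averse preferences. No monotonicity, smallness or genericity is required, and private information is never fully revealed. For risk-neutral agents and noise above an explicit threshold, the equilibrium is unique and uses no extrinsic signals. It is then also the limit of the finite-market equilibria, at rate $1/N$ in relative entropy.

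## 1. Introduction

A price balances supply and demand, and it also tells each trader something about what the others know. In a dynamic market these two roles make equilibrium a fixed point over filtrations: demands are conditional expectations given the past of the price, and the price is determined by the demands. Conditional expectations do not depend continuously on the conditioning process, so the usual fixed point arguments break down.

Cecchin, Fischer, Fontana and Lanaro [10] meet this difficulty in the mean-field market of Fujii and Takahashi [14], enriched by a population that privately observes a factor $C$. Market clearing leads them to

$$\sum_{p=I,S}n_p\bar\Lambda^p\,\varpi_t+n_I\bar\Lambda^I\,\mathbb E[Y^I_t\mid\mathcal F^{\varpi,B,C}_t]+n_S\bar\Lambda^S\,\mathbb E[Y^S_t\mid\mathcal F^{\varpi,B}_t]=0,\tag{1.1}$$

where $\varpi$ is the price, $B$ is a common noise, and $Y^I,Y^S$ are the adjoint processes of informed and standard agents. They solve the projection of (1.1) onto the public filtration. They leave open both (1.1) itself [10, Remark 5.4] and exact clearing with finitely many agents.

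The question belongs to the theory of rational expectations equilibria. Kreps [20] showed that these may fail to exist. Radner [23] obtained generic existence with fully revealing prices, and Allen [1] studied noisy price observations. The equilibria of most interest in finance are those in which noise trading keeps information partly private [15, 17]. Their dynamic theory is largely linear and Gaussian [2, 16, 18, 24, 25]. Beyond that class, Breon-Drish [5] treats static markets. Detemple, Rindisbacher and Robertson [12] and Detemple and Robertson [13] construct dynamic equilibria in which the price discloses a noisy Gaussian signal at the initial date. Related mean-field games involve latent factors [9] or an informed major player [4]. We know of no general existence theorem for nonlinear dynamic markets in which agents gradually learn one another's information from the price.

This paper proves such a theorem. We keep the agents of [10] and add noise traders with a downward-sloping demand. Trading costs make the rational agents' purchases absolutely continuous, so the volatility of the price comes from the noise traders alone and carries no information. Every candidate equilibrium is then equivalent to one reference measure, and the fixed point over filtrations becomes a fixed point over densities. The compactness that this problem needs comes from the martingale property of marginal valuations.

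### Main contributions and outline of the paper

Section 2 sets up the market. It covers the mean-field and finite markets of [10], as well as a continuum of agents with dispersed signals.

Section 3 defines equilibrium and states the main result, Theorem 3.4: **a weak equilibrium with exact clearing exists for all data satisfying Assumption 2.1.** Theorem 3.5 shows that no private information is fully revealed. As in [7, 10], a weak equilibrium may use extrinsic signals. Here they are constrained so that they cannot by themselves transmit information. With independent sources of information they can be removed at an arbitrarily small loss of optimality (Theorem 3.7). Above an explicit noise level they disappear and the risk-neutral equilibrium is unique (Theorem 3.9).

Section 4 proves the main theorem. Section 5 shows that every risk-neutral mean-field equilibrium yields an exactly clearing $O(1/N)$-equilibrium with $N$ agents. In the uniqueness regime, the exact finite-market equilibria also converge.

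Section 6 returns to the two populations of [10]. The gap between (1.1) and its projection turns out to measure the rate at which the price transmits information. We also show that (1.1) may have no solution, so some change in the clearing condition is unavoidable.

Two limitations should be stated. As in [10], marginal holding costs are bounded, which excludes the classical Gaussian specifications. Also, we do not prove that exact equilibria without extrinsic signals exist for all data.

Several tools are borrowed. Reference measures are standard in decentralized control [26] and in mean-field games [8]. Discretization, compatibility and the Yamada–Watanabe coupling follow Carmona, Delarue and Lacker [7]. Our constraint on extrinsic signals is a dynamic form of belief-invariant correlation [22]; see [11] for existence of correlated equilibria in static games. The entropy estimates are in the spirit of Lacker [21].

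### Notation

We write $\bar\Lambda=\Lambda^{-1}$, and $H(\cdot\mid\cdot)$ for relative entropy. Time integrals without limits run over $[0,T]$. Filtrations are not completed, and stochastic integrals are taken in their usual augmentations. Controls are predictable. This is no restriction, since a progressive control agrees almost everywhere with a predictable one.

## 2. The market model and its financial motivation

### 2.1. The information of the agents

The aggregate state $\omega^0$ lives on a standard Borel probability space $(\Omega^0,\mathcal F^0,\mathbb P^0)$. There is a finite set $\mathcal K$ of populations, with masses $n_p>0$. All members of population $p$ observe a filtration $\mathbb F^{0,p}$ on $\Omega^0$. No relation between these filtrations is assumed.

Each member also has a private type $u$ in a standard Borel probability space $(U^p,\nu^p)$, which she learns along a filtration $\mathbb U^p$. Given $\omega^0$, types are independent with law $\rho^p(\omega^0,u)\nu^p(du)$, where $\rho^p>0$ is a measurable probability density. All the $\sigma$-fields $\mathcal F^{0,p}_t$ and $\mathcal U^p_t$ are countably generated and consist of Borel sets. If $U^p$ is a single point, population $p$ is one agent of weight $n_p$.

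Everybody observes the price. Let $\Omega$ be the set of pairs $\omega=(\omega^0,\varpi)$, where $\varpi$ is a continuous path with a given initial value $\varpi_0$. Put
$$\mathcal F^\varpi_t=\sigma(\varpi_\tau:\tau\le t),\qquad \mathcal F^p_t=\mathcal F^{0,p}_t\otimes\mathcal F^\varpi_t.$$

### 2.2. The optimization problem

An agent of population $p$ who trades at rate $\alpha$ has bought $X_t=\int_0^t\alpha_\tau d\tau$ shares by time $t$. Her total cost is
$$\int\Big(\varpi_t\alpha_t+\tfrac12\Lambda^p\alpha_t^2+f^p(t,X_t)\Big)dt+g^p(X_T),\qquad\Lambda^p>0.$$
The functions $f^p,g^p$ may also depend on $(\omega,u)$, and hence on payoffs that she never observes. She takes the price as given and minimizes the expected value of a disutility $\ell^p$ of this cost. She is *risk neutral* if $\ell^p$ is the identity.

We parametrize controls by $\alpha=-\bar\Lambda^p(\varpi+y)$. With $X^y_t=-\bar\Lambda^p\int_0^t(\varpi_\tau+y_\tau)d\tau$, the total cost and the marginal holding cost are
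$$F^p(y)=\int\Big(\tfrac12\bar\Lambda^p(y_t^2-\varpi_t^2)+f^p(t,X^y_t)\Big)dt+g^p(X^y_T),$$
$$\Gamma^p_t(y)=\partial_xg^p(X^y_T)+\int_t^T\partial_xf^p(\tau,X^y_\tau)\,d\tau .$$

### 2.3. The market clearing condition

By time $t$, noise traders have bought $\sigma Z_t-(\varpi_t-\varpi_0)/\lambda$ shares. Here $\sigma,\lambda>0$, and $Z$ is a Brownian motion independent of $\omega^0$. Let $\bar\alpha^p_t=\int\alpha^p_t\rho^pd\nu^p$ be the average trading rate of population $p$. The market clears when
$$\sum_pn_p\int_0^t\bar\alpha^p_\tau\,d\tau+\sigma Z_t-\frac{\varpi_t-\varpi_0}{\lambda}=0,\qquad t\in[0,T].\tag{2.1}$$
Setting $\sigma=1/\lambda=0$ gives the condition of [10]. Solved for $\varpi$, (2.1) is the usual permanent price impact equation [6].

Put $\kappa=\sum_pn_p\bar\Lambda^p$ and define
$$V_t=\frac{\varpi_t-\varpi_0}{\lambda\sigma}+\frac\kappa\sigma\int_0^t\varpi_\tau d\tau,\qquad\theta^y_t=-\frac1\sigma\sum_pn_p\bar\Lambda^p\int y^p_t\,\rho^p\,d\nu^p .$$
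The processes $V$ and $\varpi$ generate the same filtration, and (2.1) is equivalent to
$$V_t=Z_t+\int_0^t\theta^y_\tau\,d\tau.\tag{2.2}$$

The *reference measure* $\mathbb Q$ on $\Omega$ is the one under which $\omega^0$ has law $\mathbb P^0$ and $V$ is an independent Brownian motion. Under $\mathbb Q$ the price is an Ornstein–Uhlenbeck process. For any measure $\mathbb M$ on a space carrying $\omega^0$, we write $\mathbb M^p=\rho^p\cdot(\mathbb M\otimes\nu^p)$.

The following assumption is in force throughout.

**Assumption 2.1.** There is $L>0$ such that, with $M=L(1+T)$, the following hold for every $p$.

1. The functions $f^p,g^p$ are jointly measurable, and convex and $C^1$ in $x$. Moreover, $|\partial_xf^p|\le L$, $|\partial_xg^p|\le L$ and $\int|f^p(t,0)|dt<\infty$.
2. The function $\ell^p$ is convex and $C^1$, with positive derivative.
3. The random variable $G^p=\sup_{|y|\le M}\big(|\ell^p(F^p(y))|+(\ell^p)'(F^p(y))\big)$ belongs to $L^4(\mathbb Q^p)$. The supremum is over measurable paths $y:[0,T]\to[-M,M]$.

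Condition 3 holds if $f^p(t,0)=g^p(0)=0$ and $(\ell^p)'$ grows at most exponentially. Indeed, in that case $-c(1+\sup\varpi^2)\le F^p(y)\le c(1+\sup|\varpi|)$ for a constant $c$. For risk-neutral agents, this normalization does not affect the optimization. No continuity in the price is required.

**Example 2.2.**

(a) *The mean-field market of* [10]. Take $\mathcal K=\{I,S\}$ and $\omega^0=(B,C)$, where $B$ is a Brownian motion for $\mathbb F^{B,C}$. Let $\mathbb F^{0,I}=\mathbb F^{B,C}$, $\mathbb F^{0,S}=\mathbb F^B$, $u=(\xi^p,W^p)$ and $\rho^p=1$. The inventory is $R^p+X$, where under $\mathbb Q^p$
$$R^p_t=\xi^p+\int_0^tl^p(\tau,\varpi_\tau)d\tau+\int_0^t\sigma^{p,0}(\tau,\varpi_\tau)dB_\tau+\int_0^t\sigma^p(\tau,\varpi_\tau)dW^p_\tau.$$
Absorb $R^p$ into $f^p,g^p$ and normalize. Then [10, Assumption 2.3] implies Assumption 2.1.

(b) *The finite market of* [10]. Put all the noises into $\omega^0$, and make each agent a population of mass $1/N$.

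(c) *Dispersed information.* Take one population with trivial $\mathbb F^{0,p}$, and let $\omega^0$ be the path of a hidden fundamental $\Theta$. Each agent observes her own signal $du_t=b(\Theta_t)dt+dW_t$, with $b$ bounded. Here $\nu^p$ is Wiener measure and $\rho^p$ is the Girsanov density.

### 2.4. The maximum principle

We drop the index $p$ in this subsection. The path $\Gamma(y)$ is $L$-Lipschitz in time and bounded by $M$. The derivative of $F$ at $y$ in the direction $v$ is $\bar\Lambda\int(y-\Gamma(y))v\,dt$. Convexity of $f$ and $g$ gives
$$F(z)\ge F(y)+\bar\Lambda\int\Big((y-\Gamma(y))(z-y)+\tfrac12(z-y)^2\Big)dt,\tag{2.3}$$
$$\int(y-z)\big(\Gamma(y)-\Gamma(z)\big)dt\le0.\tag{2.4}$$

**Lemma 2.3.** *Let $\mathbb P$ be a probability on a space carrying $(\omega,u)$, with $G\in L^2(\mathbb P)$, and put $J(z)=\mathbb E[\ell(F(z))]$. Let $\mathcal P$ be a sub-$\sigma$-field on the product of this space with $[0,T]$. Let $y$ be $\mathcal P$-measurable with $|y|\le M$, and let $\mathbb P^*$ have $\mathbb P$-density proportional to $\ell'(F(y))$. Set*
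$$r=\mathbb E^*[\Gamma(y)\mid\mathcal P]-y,$$
*where the conditional expectation is taken under $dt\otimes\mathbb P^*$.*

*(i) For every $\mathcal P$-measurable $z\in L^2(dt\otimes\mathbb P)$,*
$$J(y)-J(z)\le\tfrac12\bar\Lambda\,\mathbb E\Big[\ell'(F(y))\int r^2dt\Big].$$

*(ii) If $J(y)\le J(z)$ for all $\mathcal P$-measurable $z$ with $|z|\le M$, then $r=0$.*

*Proof.* Insert (2.3) into $\ell(F(z))\ge\ell(F(y))+\ell'(F(y))(F(z)-F(y))$ and take expectations. The linear term is integrable, and in it we may replace $y-\Gamma(y)$ by $-r$. Then (i) follows from $-rv+\frac12v^2\ge-\frac12r^2$.

For (ii), note that $|y+\varepsilon r|\le M$ for $\varepsilon\in[0,1]$. By dominated convergence, the right derivative of $J(y+\varepsilon r)$ at $0$ is $-\bar\Lambda\,\mathbb E[\ell'(F(y))\int r^2dt]$. It must be nonnegative, so $r=0$. ∎

## 3. The equilibrium problem

### 3.1. Definition of equilibrium

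**Definition 3.1.** An *extension* consists of a standard Borel space $\Sigma$, filtrations $(\mathbb S^p)_{p\in\mathcal K}$ on $\Sigma$, and a probability kernel $\mathsf K(\omega,ds)$ from $\Omega$ to $\Sigma$, subject to the following *compatibility condition*. For all $A\subset\mathcal K$, $t\le T$ and $E\in\bigvee_{p\in A}\mathcal S^p_t$, the function $\mathsf K(\cdot,E)$ is $\mathbb Q$-a.s. equal to a $\bigvee_{p\in A}\mathcal F^p_t$-measurable one.

In words, any coalition could simulate the extrinsic signals it has received from the information it already has.

Put $\tilde{\mathbb Q}(d\omega,ds)=\mathbb Q(d\omega)\mathsf K(\omega,ds)$. An agent of population $p$ observes
$$\mathcal G^p_t=\mathcal F^p_t\otimes\mathcal S^p_t\otimes\mathcal U^p_t,$$
and $\mathcal P^p$ denotes the corresponding predictable $\sigma$-field. Compatibility with $A=\mathcal K$ shows that $V$ is a $\tilde{\mathbb Q}$-Brownian motion for the filtration $\mathbb H$ given by $\mathcal H_t=\mathcal F^0\otimes\mathcal F^\varpi_t\otimes\bigvee_p\mathcal S^p_t$.

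A *profile* is a family $y=(y^p)$ of $\mathcal P^p$-measurable processes bounded by $M$. Then $\theta^y$ is $\mathbb H$-predictable and bounded by $\vartheta=\kappa M/\sigma$. Define
$$D(\theta)=\exp\Big(\int\theta\,dV-\tfrac12\int\theta^2dt\Big),\qquad\mathbb P^y=D(\theta^y)\,\tilde{\mathbb Q},\qquad\mathbb P^{y,p}=(\mathbb P^y)^p.$$

By Girsanov's theorem, $Z=V-\int_0^\cdot\theta^y d\tau$ is an $\mathbb H$-Brownian motion under $\mathbb P^y$. Since $\mathcal F^0\subset\mathcal H_0$, the state $\omega^0$ keeps its law and is independent of $Z$. By (2.2), **the market clears exactly under $\mathbb P^y$.**

For predictable $\theta,\theta'$ bounded by $\vartheta$, and $k\ge1$, we will use
$$\tilde{\mathbb E}[D(\theta)^k]\le e^{k(k-1)\vartheta^2T/2},\qquad H\big(D(\theta)\tilde{\mathbb Q}\,\big|\,D(\theta')\tilde{\mathbb Q}\big)=\tfrac12\tilde{\mathbb E}\Big[D(\theta)\int|\theta-\theta'|^2dt\Big].\tag{3.1}$$
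In particular $G^p\in L^2(\mathbb P^{y,p})$, so Lemma 2.3 applies.

**Definition 3.2.** A *weak equilibrium* is an extension together with a profile $y$ such that each $y^p$ minimizes
$$J^p_y(z)=\mathbb E^{y,p}\big[\ell^p(F^p(z))\big]$$
over all $\mathcal P^p$-measurable $z\in L^2(dt\otimes\mathbb P^{y,p})$. If each $y^p$ is within $\varepsilon$ of the infimum, we speak of an *$\varepsilon$-equilibrium*. A profile or an equilibrium is *unlifted* if $\Sigma$ is a single point.

**Remark 3.3.** In an unlifted equilibrium each agent uses only her private information and the history of the price. As in [10], the price need not be a function of the exogenous noises. For risk-neutral agents the bound $|y^p|\le M$ costs nothing, since every optimal control satisfies $y^p=\mathbb E[\Gamma^p(y^p)\mid\mathcal P^p]$.

The main result is proved in Section 4.

**Theorem 3.4.** *Under Assumption 2.1, a weak equilibrium exists for all $T,\sigma,\lambda>0$. It can be chosen so that $\mathbb S^q\subset\mathbb S^p$ whenever $\mathbb F^{0,q}\subset\mathbb F^{0,p}$.*

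Thus in Example 2.2(a) the signal of the standard agents is public. In Example 2.2(c) there is only one extrinsic signal, and it is public.

The next result says that the asymmetry of information survives in equilibrium.

**Theorem 3.5.** *In a weak equilibrium, let $\mu_t$ and $\mu^0_t$ be the conditional laws of $\omega^0$ under $\mathbb P^{y,p}$, given $\mathcal G^p_t$ and given $\mathcal F^{0,p}_t\otimes\mathcal U^p_t$ respectively. Then $\mu_t$ and $\mu^0_t$ are a.s. equivalent, and*
$$\mathbb E^{y,p}\big[H(\mu_t\mid\mu^0_t)\big]\le\vartheta^2t/2.$$

*Proof.* Work first under $\tilde{\mathbb Q}^p$. By compatibility, the conditional probability of an event in $\mathcal F^\varpi_t\otimes\mathcal S^p_t$ given $(\omega^0,u)$ is $\mathcal F^{0,p}_t$-measurable. The pair $(\omega^0,u)$ has the same law under $\tilde{\mathbb Q}^p$ and $\mathbb P^{y,p}$. Hence $\mu^0_t$ is also the $\tilde{\mathbb Q}^p$-conditional law of $\omega^0$ given $\mathcal G^p_t$.

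On $\mathcal H_t\vee\sigma(u)$ the measures $\mathbb P^{y,p}$ and $\tilde{\mathbb Q}^p$ are equivalent, with relative entropy at most $\vartheta^2t/2$. Bayes' formula and the chain rule for entropy give the two claims. ∎

### 3.2. Equilibria without extrinsic signals

**Assumption 3.6.** Under $\mathbb P^0$ and $\nu^p$ respectively, $\omega^0$ and $u$ consist of finitely many independent components. Each component is either a random element that nobody observes, or a càdlàg process whose increments are independent of its past. Each $\mathbb F^{0,p}$ and each $\mathbb U^p$ is the natural filtration of some of these processes.

This covers Example 2.2(c). It also covers (a) and (b) when, for instance, $C$ is a Brownian motion correlated with $B$, as in [10, Section 6].

**Theorem 3.7.** *Under Assumption 3.6, an unlifted $\varepsilon$-equilibrium exists for every $\varepsilon>0$. A sequence of these, with $\varepsilon\to0$, converges to a weak equilibrium in the sense of Proposition 4.3.*

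The proof is in Appendix A. For the rest of this section all agents are risk neutral. Uniqueness rests on the fact that best responses are stable in relative entropy.

**Lemma 3.8.** *Let $\mathbb P,\mathbb P'$ be equivalent probabilities, and suppose that $y'=\mathbb E'[\Gamma(y')\mid\mathcal P]$. Put $r=\mathbb E[\Gamma(y')\mid\mathcal P]-y'$. Then*
$$\mathbb E\int r^2dt\le2M^2T\,H(\mathbb P\mid\mathbb P').$$
*If also $y=\mathbb E[\Gamma(y)\mid\mathcal P]$, the same bound holds for $\mathbb E\int|y-y'|^2dt$.*

*Proof.* Put $\phi=M^{-2}\big(r(\Gamma(y')-y')-\frac12r^2\big)$. Hoeffding's lemma, applied conditionally on $\mathcal P$, gives $T^{-1}\mathbb E'\int e^\phi dt\le1$. The variational formula for entropy then gives
$$H(\mathbb P\mid\mathbb P')\ge\frac1T\,\mathbb E\int\phi\,dt=\frac1{2M^2T}\,\mathbb E\int r^2dt.$$
For the second claim, (2.4) yields
$$\mathbb E\int|y-y'|^2dt=\mathbb E\int(y-y')\big(\Gamma(y)-\Gamma(y')+r\big)dt\le\mathbb E\int(y-y')\,r\,dt.$$
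The Cauchy–Schwarz inequality concludes. ∎

**Theorem 3.9.** *Suppose that all agents are risk neutral and that*
$$\beta:=\kappa^2M^2T/\sigma^2<1.$$
*Then there is a unique unlifted equilibrium, and the profile of every weak equilibrium coincides with it almost everywhere.*

*Proof.* Take two weak equilibria $(\Sigma,\mathsf K,y)$ and $(\Sigma',\mathsf K',y')$. Equip $\Sigma\times\Sigma'$ with the kernel $\mathsf K\otimes\mathsf K'$ and the filtrations $\mathcal S^p_t\otimes\mathcal S'^p_t$. This is an extension, because compatibility holds on rectangles.

Both profiles remain equilibria on this extension. Indeed, let $a<b$, $E\in\mathcal G^p_a$ and $E'\in\mathcal S'^p_a$. The density $D(\theta^y)$ does not involve $s'$, so
$$\mathbb E^{y,p}\Big[1_E1_{E'}\int_a^b(y^p-\Gamma^p(y^p))dt\Big]=\mathbb E^{y,p}\Big[1_E\,\mathsf K'(\omega,E')\int_a^b(y^p-\Gamma^p(y^p))dt\Big].$$
The right side vanishes by Lemma 2.3(ii), since $\mathsf K'(\cdot,E')$ is $\mathcal F^p_a$-measurable. By Lemma 2.3(i), $y^p$ is still optimal. The same argument applies to $y'$.

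Let $\mathsf h=H(\mathbb P^y\mid\mathbb P^{y'})$. This is finite, and it equals $H(\mathbb P^{y,p}\mid\mathbb P^{y',p})$ for every $p$. By (3.1), Jensen's inequality and Lemma 3.8,
$$\mathsf h\le\frac{\kappa^2}{2\sigma^2}\max_p\mathbb E^{y,p}\int|y^p-y'^p|^2dt\le\beta\,\mathsf h .$$
Hence $\mathsf h=0$, and Lemma 3.8 gives $y=y'$.

Given $\omega$, the signals $s$ and $s'$ are independent. So both $y^p$ and $y'^p$ equal $\int y^p\,\mathsf K(\omega,ds)$ almost everywhere. By compatibility and a monotone class argument, this process has a version that is predictable for $\mathcal F^p_t\otimes\mathcal U^p_t$. It therefore defines an unlifted equilibrium. Existence follows by taking two copies of the equilibrium of Theorem 3.4. ∎

## 4. Construction of the equilibrium

We proceed in three steps.

1. In §4.1 we solve a finite-dimensional problem and show that its aggregate order flow is regular in time, uniformly in the discretization.
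2. In §4.2 we place the strategies, viewed as functions of time and type, in a compact space. This space carries the extrinsic signals.
3. In §4.3 we pass to the limit in the densities and in the optimality conditions.

### 4.1. Discretization

At level $n$, put $h_n=T2^{-n}$, $t_j=jh_n$ and $I_j=(t_j,t_{j+1}]$. A *discretization of level $n$* is a choice, for each $p$, of finite $\sigma$-fields $\mathcal A^p_j\subset\mathcal F^p_{t_j}\otimes\mathcal U^p_{t_j}$ that increase in $j$. Let $\mathcal P^{p,n}$ be generated by the sets $I_j\times E$ with $E\in\mathcal A^p_j$.

For an unlifted profile $y$, write $\mathbb P^{*,p}$ for the probability with $\mathbb P^{y,p}$-density proportional to $(\ell^p)'(F^p(y^p))$.

**Proposition 4.1.** *For every discretization there is an unlifted profile $y$ such that*
$$y^p=\mathbb E^{*,p}\big[\Gamma^p(y^p)\mid\mathcal P^{p,n}\big],\qquad p\in\mathcal K.\tag{4.1}$$

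*Proof.* The profiles with $\mathcal P^{p,n}$-measurable components form a finite-dimensional cube. We discard the null atoms, which do not depend on $y$. The right side of (4.1) maps this cube into itself.

On each atom, this map is a ratio of two integrals against $\mathbb Q^p$, with positive denominator. The integrands are continuous in $y$. They are dominated by a constant times $G^p\exp(\vartheta\sum_j|V_{t_{j+1}}-V_{t_j}|)$, which is integrable. The map is therefore continuous, and Brouwer's theorem applies. ∎

For $v\in L^2[0,T]$, let $\pi_mv$ vanish on the first cell of level $m$. On each later cell, let it equal the average of $v$ over the preceding cell. The operators $\pi_m$ are contractions, preserve predictability, and converge strongly to the identity.

**Proposition 4.2.** *There are numbers $\varepsilon_m\to0$, depending only on the data, such that every solution of (4.1) of level $n\ge m$ satisfies*
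$$\mathbb E^y\int|\theta^y-\pi_m\theta^y|^2dt\le\varepsilon_m.$$

*Proof.* Fix $p$ and drop it from the notation, except in $y^p$ and $\mathbb P^{y,p}$. On $I_j$, the process $y^p$ equals $\eta_j=\mathbb E^*[\bar\Gamma_j\mid\mathcal A_j]$, where $\bar\Gamma_j$ is the average of $\Gamma(y^p)$ over $I_j$.

We have $|\bar\Gamma_{j+1}-\bar\Gamma_j|\le Lh_n$. So in the Doob decomposition $\eta=N+A$ under $\mathbb P^*$, the increments of $A$ are bounded by $Lh_n$, and the martingale $N$ is bounded by $2M$. Regard both as step functions of time. Put $e(t)=\mathbb E^*[N_t^2]$ for $t>0$, and $e(0)=0$. If $t$ lies in the $i$-th cell of level $m$ and $\tau$ in the preceding one, then
$$\mathbb E^*|y^p_t-y^p_\tau|^2\le2\big(e((i+1)h_m)-e((i-1)h_m)\big)+8L^2h_m^2.$$
Apply Jensen's inequality, sum over the cells, and use $LT\le M$. This gives
$$\mathbb E^*\int|y^p-\pi_my^p|^2dt\le(1+16+8)M^2h_m.$$

It remains to remove the weight $\ell'(F(y^p))$. This weight lies between $\underline G:=\inf_{|z|\le M}\ell'(F(z))>0$ and $G$. Split the expectation according to whether $\underline G\ge\delta$, and use (3.1). For every $\delta>0$,
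$$\mathbb E^{y,p}\int|y^p-\pi_my^p|^2dt\le e^{\vartheta^2T/2}\Big(\frac{25M^2h_m}{\delta}\|G\|_{L^2(\mathbb Q^p)}+4M^2T\,\mathbb Q^p(\underline G<\delta)^{1/2}\Big).$$
With $\delta=\sqrt{h_m}$, the right side tends to zero. Averaging over types and populations, by Jensen's inequality, gives the claim for $\theta^y$. ∎

### 4.2. The limit space

Write $q\preceq p$ if $\mathbb F^{0,q}\subset\mathbb F^{0,p}$. For $t$ in the grid of level $n$, choose finite $\sigma$-fields $\mathcal F^{p,n}_t$ and $\mathcal U^{p,n}_t$ with the following properties:

- they increase in $t$ and in $n$;
- as $n\to\infty$ they generate $\mathcal F^p_t$ and $\mathcal U^p_t$;
- $\mathcal F^{q,n}_t\subset\mathcal F^{p,n}_t$ whenever $q\preceq p$.

For example, let $\mathcal F^{p,n}_t$ be generated by the first $n$ generators of each $\mathcal F^q_\tau$, with $q\preceq p$ and $\tau\le t$ in the grid.

Let $\Sigma^p\subset L^2(dt\otimes\nu^p)$ be the set of $\mathbb U^p$-predictable functions bounded by $M$. It is bounded, closed and convex, hence compact and metrizable in the weak topology. Put $\Sigma=\prod_p\Sigma^p$. Let $\mathcal S^p_t$ be generated by the functionals
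$$s\mapsto\langle s^q,\phi\rangle,\qquad q\preceq p,\quad\phi\in L^2(dt\otimes\nu^q),\quad\phi=0\text{ after time }t.\tag{4.2}$$
Then $\mathbb S^q\subset\mathbb S^p$ whenever $q\preceq p$. An unlifted profile $y$ defines a measurable map $\mathbf y:\Omega\to\Sigma$ by $\mathbf y(\omega)=(y^p(\cdot,\omega,\cdot))_p$.

A *test strategy* for population $p$ is the truncation at $\pm M$ of a finite sum of terms
$$1_{(a,b]}(t)\,1_E(\omega,u)\,\psi(s).$$
Here $a<b$ are grid points of some level $n$, $E\in\mathcal F^{p,n}_a\otimes\mathcal U^{p,n}_a$, and $\psi$ is a continuous function of finitely many functionals (4.2) with $t=a$.

Before truncation, these sums form an algebra that generates $\mathcal P^p$ on $(0,T]$. Test strategies are therefore $L^2$-dense, for any finite measure, among the $\mathcal P^p$-measurable processes bounded by $M$. We write $z[\mathbf y]$ for the process obtained by substituting $s=\mathbf y(\omega)$ in $z$.

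### 4.3. Stability in the weak limit

**Proposition 4.3.** *Let $y^n$ be unlifted profiles, and put $\theta^n=\theta^{y^n}$. Suppose that*

*(a) $\displaystyle\lim_m\limsup_n\mathbb E^{y^n}\int|\theta^n-\pi_m\theta^n|^2dt=0$;*

*(b) $\displaystyle\limsup_n\big(J^p_{y^n}(y^{p,n})-J^p_{y^n}(z[\mathbf y^n])\big)\le0$ for every $p$ and every test strategy $z$.*

*Then there is a weak equilibrium $y$ on $\Sigma$ such that, along a subsequence,*
$$\mathbb E^{y^n}[\Phi(\omega,\mathbf y^n)]\to\mathbb E^y[\Phi(\omega,s)]$$
*for every bounded measurable $\Phi$ that is continuous in $s$.*

*Proof.* Pass to a subsequence along which $\mathbf y^n$ generates a Young measure $\mathsf K$ under $\mathbb Q$ (Appendix B).

*Step 1: compatibility.* Let $\psi$ be a continuous function of finitely many functionals (4.2) belonging to populations in $A$, at time $t$. Then $\psi(\mathbf y^n)$ is $\bigvee_{p\in A}\mathcal F^p_t$-measurable. It converges weakly in $L^2(\mathbb Q)$ to $\int\psi\,d\mathsf K$. Closed subspaces are weakly closed, so the limit has the same measurability. A monotone class argument shows that $\mathsf K$ defines an extension.

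*Step 2: the limit profile.* For $v\in\Sigma^p$, let $\Pi_nv$ be equal on $I_j$ to the $\nu^p$-conditional expectation of $\pi_nv$ given $\mathcal U^{p,n}_{t_j}$. The function $(t,s,u)\mapsto(\Pi_ns^p)(t,u)$ is $\mathcal P^p$-measurable.

The $\Pi_n$ are contractions. They converge to the identity on each function $1_{(a,b]}1_E$ with $E\in\mathcal U^{p,n_0}_a$, and hence on all of $\Sigma^p$. By dominated convergence, $\Pi_ns^p$ has a $\mathcal P^p$-measurable limit $y^p$ in $L^2(dt\otimes\tilde{\mathbb Q}\otimes\nu^p)$. It satisfies $y^p(\cdot,s,\cdot)=s^p$ for almost every $s$. This defines the profile $y$.

*Step 3: the densities.* Put
$$\theta_t(\omega,s)=-\frac1\sigma\sum_pn_p\bar\Lambda^p\int s^p(t,u)\,\rho^p(\omega^0,u)\,\nu^p(du).$$
Then $\theta^y=\theta(\omega,s)$ and $\theta^n=\theta(\omega,\mathbf y^n)$. Let $D_m(\omega,s)=D(\pi_m\theta(\omega,s))$, where the stochastic integral is a finite sum.

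The variable $D_m$ depends on $s$ only through finitely many pairings of the $s^p$ with integrable functions. These are continuous on $\Sigma$, because its elements are uniformly bounded. So $D_m$ is continuous in $s$, and $\sup_sD_m$ has moments of all orders.

By (a), (3.1) and Pinsker's inequality,
$$\lim_m\limsup_n\|D(\theta^n)-D_m(\cdot,\mathbf y^n)\|_{L^1(\mathbb Q)}=0.$$
Since $\pi_m\theta^y\to\theta^y$ in $L^2[0,T]$ pathwise, the same argument gives $D_m\to D(\theta^y)$ in $L^1(\tilde{\mathbb Q})$. All these densities are bounded in $L^4$, so both statements also hold in $L^2$.

Now let $\Phi$ be jointly measurable, lower semicontinuous in $s$, and dominated by a function in $L^2(\mathbb Q)$. Apply Appendix B to $D_m\Phi$ and let $m\to\infty$. We obtain
$$\liminf_n\mathbb E^{y^n}[\Phi(\omega,\mathbf y^n)]\ge\mathbb E^y[\Phi(\omega,s)].\tag{4.3}$$
If $\Phi$ is continuous in $s$, applying this to $\pm\Phi$ gives convergence.

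*Step 4: optimality.* For $v\in\Sigma^p$, put
$$\Phi^p(\omega,v)=\int\ell^p\big(F^p(v(\cdot,u))\big)\,\rho^p\,d\nu^p.$$
This is dominated by $\int G^p\rho^pd\nu^p\in L^4(\mathbb Q)$. For almost every $\omega$ it is convex and norm-continuous in $v$, hence weakly lower semicontinuous. It is jointly measurable, because the norm and weak topologies have the same Borel sets.

If $z$ is a test strategy, then $\Phi^p(\omega,z(\cdot,\omega,s,\cdot))$ is continuous in $s$. Therefore (4.3) and (b) give
$$J^p_y(y^p)\le\liminf_nJ^p_{y^n}(y^{p,n})\le\lim_nJ^p_{y^n}(z[\mathbf y^n])=J^p_y(z).$$
By density and dominated convergence, this extends to every $\mathcal P^p$-measurable $z$ bounded by $M$. Lemma 2.3(ii) now shows that the residual $r$ vanishes. Lemma 2.3(i) then gives optimality among all square-integrable controls. ∎

*Proof of Theorem 3.4.* Let $y^n$ solve (4.1) with $\mathcal A^p_j=\mathcal F^{p,n}_{t_j}\otimes\mathcal U^{p,n}_{t_j}$. Condition (a) of Proposition 4.3 holds by Proposition 4.2.

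To check (b), let $z$ be a test strategy for $p$. For large $n$, the times $a,b$ that appear in $z$ lie in the grid of level $n$. If $q\preceq p$ and $\phi$ vanishes after $a$, then $\langle\mathbf y^{q,n},\phi\rangle$ is measurable for $\mathcal F^{q,n}_a\subset\mathcal F^{p,n}_a$. Hence $z[\mathbf y^n]$ is $\mathcal P^{p,n}$-measurable. By (4.1) and Lemma 2.3(i),
$$J^p_{y^n}(y^{p,n})\le J^p_{y^n}(z[\mathbf y^n]).$$
Proposition 4.3 now yields the equilibrium. ∎

## 5. Finite markets and the mean-field limit

In this section agents are risk neutral and $\sum_pn_p=1$. Let $N$ be such that each $N_p=n_pN$ is an integer.

The *$N$-agent market* has aggregate state $(\omega^0,(u^{p,j})_{p,\,j\le N_p})$. Given $\omega^0$, the types $u^{p,j}$ are independent with laws $\rho^p\nu^p$. Agent $(p,j)$ is a population of mass $1/N$. She observes $\mathbb F^{0,p}$, her own type along $\mathbb U^p$, and the price. This market satisfies Assumption 2.1 with the same $\kappa$, $M$ and $\beta$. By Theorem 3.4, it has an exact weak equilibrium for every $N$.

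Fix a weak equilibrium $(\Sigma,\mathsf K,y)$ of the mean-field market. The same kernel defines an extension of the $N$-agent market, in which agent $(p,j)$ receives $\mathbb S^p$. Put $y^{p,j}=y^p(\cdot,u^{p,j})$. Let $\mathbb P^\infty$ be the measure $\mathbb P^y$ with the conditionally independent types adjoined.

**Theorem 5.1.**

*(i) The profile $(y^{p,j})$ is a $c/N$-equilibrium of the $N$-agent market, where $c$ depends only on $T$, $M$, $\sigma$ and the $\Lambda^p$. In particular, it clears that market exactly.*

*(ii) Suppose that $\beta<1$. Let $(\hat y^{p,j})$ be the unique equilibrium of the $N$-agent market, and let $\hat{\mathbb P}^N$ be its measure. Then*
$$H(\mathbb P^\infty\mid\hat{\mathbb P}^N)\le\frac{c_0}{2(1-\sqrt\beta)^2N},\qquad\mathbb E^\infty\int|y^{p,j}-\hat y^{p,j}|^2dt\le\frac{M^2Tc_0}{(1-\sqrt\beta)^2N},$$
*where $c_0=TM^2\sigma^{-2}\sum_pn_p(\bar\Lambda^p)^2$.*

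*Proof.* Let $\theta^N$ and $\mathbb P^N$ be the drift and the measure associated with $(y^{p,j})$. Under $\mathbb P^\infty$ and given $(\omega,s)$, the difference $\theta^N_t-\theta^y_t$ is a sum of $N$ independent centered variables, each bounded by a constant times $1/N$. Hence
$$\mathbb E^\infty\int|\theta^N-\theta^y|^2dt\le\frac{c_0}N,\qquad\mathbb E^\infty|\theta^N_t-\theta^y_t|^4\le\frac{c_1}{N^2}.\tag{5.1}$$
Also, $y^{p,j}$ satisfies the first-order condition of agent $(p,j)$ under $\mathbb P^\infty$.

(i) The density $d\mathbb P^N/d\mathbb P^\infty$ has $L^2(\mathbb P^\infty)$-norm at most $e^{2\vartheta^2T}$. By (3.1), (5.1) and the Cauchy–Schwarz inequality, $H(\mathbb P^N\mid\mathbb P^\infty)\le c_2/N$. By Lemmas 3.8 and 2.3(i), the optimality gap of agent $(p,j)$ under $\mathbb P^N$ is at most $\bar\Lambda^pM^2Tc_2/N$.

(ii) By Theorem 3.9, both equilibria are unlifted. Put $\mathsf h=H(\mathbb P^\infty\mid\hat{\mathbb P}^N)$. Lemma 3.8 gives
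$$\mathbb E^\infty\int|y^{p,j}-\hat y^{p,j}|^2dt\le2M^2T\,\mathsf h.$$
Let $\hat\theta^N$ be the drift of $\hat y$. With norms taken in $L^2(dt\otimes\mathbb P^\infty)$,
$$\sqrt{2\mathsf h}=\|\theta^y-\hat\theta^N\|\le\|\theta^y-\theta^N\|+\|\theta^N-\hat\theta^N\|\le\sqrt{c_0/N}+\sqrt\beta\sqrt{2\mathsf h}.$$
Both bounds follow. ∎

By Pinsker's inequality, in case (ii) the joint laws of fundamentals, types and price are within $O(N^{-1/2})$ in total variation. For comparison, [10, Theorem 5.2] gives approximate clearing under the hypothesis that (1.1) has a solution.

## 6. A special case: informed and standard agents

Consider Example 2.2(a). By compatibility, $(B,V)$ is a $\tilde{\mathbb Q}$-Brownian motion for the pooled filtration of the two populations. The drift $\theta^y$ is adapted to this filtration. Hence $B$ and $W^p$ remain Brownian motions in equilibrium, and $y^p=\mathbb E[\Gamma^p(y^p)\mid\mathcal P^p]$ is the adjoint process $Y^p$.

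In an unlifted equilibrium, put
$$\bar Y^I_t=\mathbb E[Y^I_t\mid\mathcal F^{\varpi,B,C}_t],\qquad\bar Y^S_t=\mathbb E[Y^S_t\mid\mathcal F^{\varpi,B}_t].$$
Then (2.1) becomes
$$d\varpi_t=-\lambda\big(\kappa\varpi_t+n_I\bar\Lambda^I\bar Y^I_t+n_S\bar\Lambda^S\bar Y^S_t\big)dt+\lambda\sigma\,dZ_t .$$
The expression in parentheses is the left side of (1.1), with both of its filtrations intact.

The next identity is an instance of the formula of Kadota, Zakai and Ziv [19]. Up to a constant, its integrand is the square of the gap between (1.1) and its projection [10, Remark 3.1].

**Proposition 6.1.** *In an unlifted equilibrium, the mutual information between the paths of $C$ and $\varpi$, given the path of $B$, equals*
$$\frac{(n_I\bar\Lambda^I)^2}{2\sigma^2}\,\mathbb E^y\int\Big|\bar Y^I_t-\mathbb E^y[\bar Y^I_t\mid\mathcal F^{\varpi,B}_t]\Big|^2dt.$$

*Proof.* Put $D=D(\theta^y)$ and $\hat D=\mathbb E^{\mathbb Q}[D\mid B,\varpi]$. The mutual information is $\mathbb E^y[\log D-\log\hat D]$.

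Let $\hat\theta$ be the $\mathbb P^y$-predictable projection of $\theta^y$ on $\mathbb F^{\varpi,B}$. For bounded $\mathbb F^{\varpi,B}$-predictable $\phi$ and $\psi$,
$$\mathbb E^{\mathbb Q}\Big[\hat D\Big(\int\phi\,dB+\int\psi\,dV\Big)\Big]=\mathbb E^y\int\psi\,\hat\theta\,dt.$$
Martingale representation in the filtration of $(B,V)$ then gives $\hat D=D(\hat\theta)$. The mutual information is therefore
$$\tfrac12\mathbb E^y\int\big(|\theta^y|^2-|\hat\theta|^2\big)dt=\tfrac12\mathbb E^y\int|\theta^y-\hat\theta|^2dt.$$
The term in $\bar Y^S$ cancels in this difference. ∎

So the price is informative whenever the informed order flow is not public. By Theorem 3.5, it never reveals $C$ completely.

Without noise traders this middle ground is unavailable, and existence can fail. The mechanism is that of Kreps [20].

**Proposition 6.2.** *There are data satisfying [10, Assumptions 2.3 and 3.5] for which (1.1) has no càdlàg solution on any probability space, even if it is required only for almost every $t$.*

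*Proof.* Take $T=2$, $n_I=n_S=\frac12$ and $\Lambda^I=\Lambda^S=1$, with no client flows. Let $C$ be constant in time, uniform on $\{-1,1\}$, and independent of $B$. Let $\chi$ be truncation to $[-1,1]$, and put
$$a(t)=((t-1)^+)^2,\qquad b(t)=-2a(t)-\int_t^2a(\tau)d\tau.$$
The function $b$ is $C^1$ and strictly negative on $[0,2]$, with $b(2)=-2$. Choose
$$f^I=-x\,b'(t)\chi(C),\qquad g^I=-2x\,\chi(C),\qquad f^S=x\,\chi(\varpi_t),\qquad g^S=0.$$
Then $Y^I_t=b(t)C$, and (1.1) reads
$$2\varpi_t+b(t)C+\mathbb E\Big[\int_t^2\chi(\varpi_\tau)d\tau\Bigm|\mathcal F^{\varpi,B}_t\Big]=0.$$

Suppose that $\varpi$ is a solution. Since $b\ne0$, the variable $C$ is $\mathcal F^{\varpi,B}_t$-measurable, up to null sets, for every $t>0$. The process $a(t)C$ satisfies the same equation in the filtration $\mathbb F^{\varpi,B}$. So the bounded function $d(t)=\mathbb E|\varpi_t-a(t)C|$ satisfies $d(t)\le\frac12\int_t^2d(\tau)d\tau$ almost everywhere, and it vanishes by Gronwall's lemma.

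Hence $\varpi=0$ on $[0,1)$. Then $C$ is a function of $B$, a contradiction. ∎

For these same data, Theorem 3.4 gives an equilibrium for every $\sigma>0$ and every $\lambda<\infty$.

## Appendix A. Proof of Theorem 3.7

Fix a level $n$, put $h=h_n$, and let $\delta>0$. Cut $V$ and each process of Assumption 3.6 into *blocks*: its initial value, and its path of increments on each cell. Each unobserved element is one further block. Under $\mathbb Q\otimes\nu^p$ the blocks are independent, and $\mathcal G^p_{t_j}=\mathcal F^p_{t_j}\otimes\mathcal U^p_{t_j}$ is generated by some of them.

Choose a finite partition of each block. Let $\mathcal A^p$ be generated by the partitions of all blocks of $(\omega,u)$. Let $\mathcal A^p_j$ be generated by those belonging to the blocks of $\mathcal G^p_{t_j}$. Independence gives
$$\mathbb E^{\mathbb Q\otimes\nu^p}[\,\xi\mid\mathcal G^p_{t_j}]=\mathbb E^{\mathbb Q\otimes\nu^p}[\,\xi\mid\mathcal A^p_j]\qquad\text{for every integrable $\mathcal A^p$-measurable }\xi.\tag{A.1}$$

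*Choice of the partitions.* Let $\Sigma_n\subset\Sigma$ be the compact set of elements that are constant in time on each cell. For $s\in\Sigma_n$ and a step function $v\in[-M,M]^{2^n}$, define
$$\Psi^p_j(\omega,u;s,v)=D(\theta(\omega,s))\,\rho^p\,(\ell^p)'(F^p(v))\,\big(v_j-\bar\Gamma^p_j(v)\big).$$
As a function of $(\omega,u)$, this is an integrable random element of the separable Banach space of continuous functions of $(s,v)$. By vector-valued martingale convergence, we can choose the partitions so that every $\Psi^p_j$ is within $\delta$, in $L^1$ for this norm, of an $\mathcal A^p$-measurable element.

*The error at grid times.* Let $y$ solve (4.1) for this discretization. Both $\mathbf y$ and $y^p$ are $\mathcal A^p$-measurable. So $\xi_j=\Psi^p_j(\cdot\,;\mathbf y,y^p)$ is within $\delta$ in $L^1$ of an $\mathcal A^p$-measurable variable. By (4.1), its conditional expectation given $\mathcal A^p_j$ vanishes. By (A.1), its conditional expectation given $\mathcal G^p_{t_j}$ has $L^1$-norm at most $2\delta$.

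Put $w=(\ell^p)'(F^p(y^p))$ and $\eta_j=\mathbb E^{*,p}[\bar\Gamma^p_j\mid\mathcal G^p_{t_j}]$. The last bound reads
$$\mathbb E^{y,p}\big[w\,|y^p_j-\eta_j|\big]\le2\delta.\tag{A.2}$$

*The error between grid times.* Let $\eta$ and $\bar\Gamma$ be the step processes with values $\eta_j$ and $\bar\Gamma^p_j$. On $I_j$, the $\sigma$-field $\mathcal P^p$ lies between the products of the Borel $\sigma$-field with $\mathcal G^p_{t_j}$ and with $\mathcal G^p_{t_{j+1}}$. By orthogonality in $L^2(dt\otimes\mathbb P^{*,p})$,
$$\big\|\mathbb E^{*,p}[\bar\Gamma\mid\mathcal P^p]-\eta\big\|^2\le h\sum_j\mathbb E^{*,p}\Big[\mathbb E^{*,p}[\bar\Gamma^p_j\mid\mathcal G^p_{t_{j+1}}]^2-\eta_j^2\Big]\le h(M^2+2MLT).$$
The last inequality follows by telescoping, since for every cell but the last the inner conditional expectation is within $Lh$ of $\eta_{j+1}$. We also have $|\Gamma^p(y^p)-\bar\Gamma|\le Lh$. Therefore
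$$\big\|\mathbb E^{*,p}[\Gamma^p(y^p)\mid\mathcal P^p]-\eta\big\|\le3M\sqrt h.$$

Combine this with (A.2) and Lemma 2.3(i). The optimality gap of population $p$ is at most
$$\bar\Lambda^p\Big(9M^2h\,e^{\vartheta^2T/2}\|G^p\|_{L^2(\mathbb Q^p)}+4MT\delta\Big).$$
This tends to zero as $n\to\infty$ and $\delta\to0$, which proves the first claim.

The resulting profiles satisfy condition (a) of Proposition 4.3 by Proposition 4.2. They satisfy (b) because $z[\mathbf y]$ is an admissible unlifted control. This proves the second claim. ∎

## Appendix B. Young measures

We use the following classical result; see Balder [3]. Let $\Sigma$ be a compact metric space, and let $\mathbf y^n:\Omega\to\Sigma$ be measurable maps on a probability space $(\Omega,\mathbb Q)$. Then there are a subsequence and a probability kernel $\mathsf K$ such that
$$\liminf_n\int\Phi(\omega,\mathbf y^n(\omega))\,\mathbb Q(d\omega)\ge\iint\Phi(\omega,s)\,\mathsf K(\omega,ds)\,\mathbb Q(d\omega)$$
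for every jointly measurable $\Phi$ that is lower semicontinuous in $s$ and bounded below by an integrable function of $\omega$. If $\Phi$ is continuous in $s$ and $\sup_s|\Phi|$ is integrable, the integrals converge.
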